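\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{chunk}[equation]{}

\newcommand{\msf}[1]{\mathsf{#1}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Db}[1]{\msf{D}^{\mathrm{b}}(#1)}
\newcommand{\F}[1]{\msf{F}(#1)}
\newcommand{\Sg}[1]{\msf{Sg}(#1)}
\newcommand{\gfc}[1]{\msf{GFlatCot}(#1)}
\newcommand{\stgf}[1]{\underline{\smash{\msf{GFlatCot}}}(#1)}
\newcommand{\stcm}[1]{\underline{\smash{\msf{CM}}}(#1)}
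\newcommand{\lten}{\otimes^{\msf{L}}}

\title{Kn\"orrer periodicity for Gorenstein flat cotorsion modules by a row operation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bird extended Kn\"orrer periodicity to the stable categories of Gorenstein flat cotorsion modules over complete hypersurfaces, or equivalently to Krause's big singularity categories. We give a short direct proof of this theorem. Two explicit functors are shown to be mutually inverse by subtracting one row of a $2\times 2$ matrix from the other.

The argument needs no enhancements, and it applies over any regular base ring of finite Krull dimension, in any characteristic. Kn\"orrer's original theorem is not assumed, and follows on passing to compact objects.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The singularity category of a ring records the homological algebra that remains once perfect complexes have been discarded, and rings of different dimensions can have the same one. The basic instance is Kn\"orrer periodicity \cite{knorrer}: over an algebraically closed field of characteristic not two, adding two squares to the equation of a complete hypersurface $R$ does not change the stable category $\stcm{R}$ of maximal Cohen--Macaulay modules.

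Questions about purity require infinitely generated modules. For these, $\stcm{R}$ is replaced by the stable category $\stgf{R}$ of Gorenstein flat cotorsion modules. This is a model for Krause's big singularity category \cite{krause}, and it contains $\stcm{R}$ as its subcategory of compact objects. Bird's study of this category culminates in the following theorem \cite[\S5.2]{bird}, which is the subject of the present paper.

\begin{thm*}[\ref{birdtheorem}]
Let $k$ be an algebraically closed field of characteristic not two, let $S=k[[x_{1},\dots,x_{n+1}]]$, and let $f$ be a non-zero element of the square of the maximal ideal. Put $R=S/(f)$ and $R^{\sharp\sharp}=S[[z_{1},z_{2}]]/(f+z_{1}^{2}+z_{2}^{2})$. Then there is a triangulated equivalence
\[
\stgf{R}\simeq\stgf{R^{\sharp\sharp}}
\]
whose restriction to compact objects is Kn\"orrer's equivalence.
\end{thm*}

The proof in \cite{bird} starts from Kn\"orrer's theorem. It lifts his functor to dg categories, passes to stable $\infty$-categories, takes ind-completions, and identifies the outcome with Krause's category. Dyckerhoff \cite[\S5.3]{dyckerhoff} had earlier proved periodicity for matrix factorisations of infinite rank over isolated singularities, by comparing compact generators. More recently, Chen and Wu \cite{chenwu} proved it for factorisations by arbitrary projective modules, over any ring in which $2$ is invertible and with the new variables adjoined polynomially. Their equivalence is a composite of six, obtained through equivariantisation for a group of order two.

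We shall instead write down a functor in each direction and compute both composites. This is done in $\Sg{-}$, the bounded derived category of all modules modulo the complexes of finite flat dimension. Over a Gorenstein ring this is another description of the stable category, by an argument of Buchweitz which is included in Section~\ref{preliminaries}. A linear change of variables turns $z_{1}^{2}+z_{2}^{2}$ into $uv$, and in Section~\ref{periodicity} we prove the following.

\begin{thm*}[\ref{main}]
Let $S$ be a regular ring of finite Krull dimension and $f\in S$ a non-zerodivisor. Put $R=S/(f)$ and $A=S[[u,v]]/(f+uv)$. Then
\[
\Phi=A/(v)\otimes_{R}-\colon\Sg{R}\to\Sg{A}
\qquad\text{and}\qquad
\Psi=A/(u)\lten_{A}-\colon\Sg{A}\to\Sg{R}
\]
are mutually quasi-inverse triangulated equivalences.
\end{thm*}

The isomorphism $\Psi\Phi\simeq\Id$ is immediate. For the other composite, take a second copy $s,t$ of the variables $u,v$, and consider the matrices
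\[
\begin{pmatrix}t&u\\ v&s\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}t-v&u-s\\ v&s\end{pmatrix}.
\]
They differ by a row operation, so they present the same $A$-bimodule. Up to a bimodule which acts as zero on $\Sg{A}$, each cokernel is the cyclic module defined by the top row. The top row on the right defines the identity functor, and the one on the left defines a completed form of $\Phi\Psi$. Thus full faithfulness and essential surjectivity come from a single calculation, with no use of adjunctions, generators, group actions or enhancements.

In Section~\ref{comparison}, one short exact sequence identifies $\Phi$ with Kn\"orrer's functor on maximal Cohen--Macaulay modules. This gives Bird's theorem, and with it Kn\"orrer's. No result of \cite{bird} is used.

The two functors are not new. In the polynomial setting $\Phi$ is Orlov's functor \cite[\S2]{orlov}, and it is compared with Kn\"orrer's in \cite[Theorem III]{chenwu}. Versions of $\Psi$ for factorisations are given by Dyckerhoff and Murfet \cite{dm} and in \cite[Theorem I]{chenwu}. The closest precedent for the method is due to Carqueville and Runkel \cite[\S7.2]{cr}, who obtain periodicity from an invertible kernel in the bicategory of Landau--Ginzburg models, using formulas for quantum dimensions. Row operations on Koszul factorisations are a standard tool of Khovanov and Rozansky \cite{kr}, and comparing a bimodule with the diagonal is the idea behind singular equivalences of Morita type, see \cite{wang}. What we contribute is the argument of Section~\ref{periodicity}, which carries out such a comparison by hand, for arbitrary modules and over power series rings.

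\section{Preliminaries}\label{preliminaries}

All rings are commutative and Noetherian, while modules need not be finitely generated. Gorenstein rings are assumed to have finite Krull dimension. This section is standard material about a single ring $\Lambda$.

\subsection{Gorenstein flat cotorsion modules}

\begin{chunk}\label{facts}
A $\Lambda$-module $N$ is \emph{cotorsion} if $\Ext^{1}_{\Lambda}(F,N)=0$ for all flat $F$. Syzygies of flat modules are flat, so then $\Ext^{i}_{\Lambda}(F,N)=0$ for all $i>0$. A module is \emph{Gorenstein flat} if it is a module of cycles in an acyclic complex of flat modules which remains acyclic after tensoring with any injective module. We write $\gfc{\Lambda}$ for the category of modules with both properties. The following facts will be used.
\begin{enumerate}
\item The category $\gfc{\Lambda}$ is closed under extensions and is Frobenius, with the flat cotorsion modules as its projective-injective objects; see \cite{gillespie} or \cite[Theorems 2.11 and 5.2]{cet}. Its stable category is denoted $\stgf{\Lambda}$.
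\item Every module embeds in a cotorsion module with flat cokernel; see \cite{bee} and \cite[\S7.4]{ej}.
\item Gorenstein flat modules are closed under extensions \cite[Theorem 3.7]{holm}. If $\Lambda$ is Gorenstein and $i\geq\dim\Lambda$, then the $i$-th syzygy in any flat resolution of a module is Gorenstein flat \cite[\S10.3 and Theorem 12.3.1]{ej}.
\end{enumerate}
\end{chunk}

\subsection{The stable category as a Verdier quotient}

\begin{chunk}
Let $\Db{\Lambda}$ be the derived category of complexes of $\Lambda$-modules with bounded homology. Let $\F{\Lambda}$ be the thick subcategory of complexes of \emph{finite flat dimension}, meaning those isomorphic to a bounded complex of flat modules. We set
\[
\Sg{\Lambda}=\Db{\Lambda}/\F{\Lambda}.
\]
In this quotient flat modules vanish and short exact sequences give triangles. Placing a module in degree zero therefore defines a triangulated functor $\iota\colon\stgf{\Lambda}\to\Sg{\Lambda}$.
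\end{chunk}

The next statement is a form of Buchweitz's theorem \cite{buchweitz}; see \cite{cdehlt} for closely related results on cotorsion modules. We give the usual proof, so as to have exactly the version required.

\begin{prop}\label{model}
If $\Lambda$ is Gorenstein, then $\iota\colon\stgf{\Lambda}\to\Sg{\Lambda}$ is an equivalence.
\end{prop}

\begin{proof}
Truncating a projective resolution and using \ref{facts}(3) shows that each object of $\Sg{\Lambda}$ is isomorphic to a shift of a Gorenstein flat module $G$. Embed $G$ in a cotorsion module $G'$ with flat cokernel. Then $G'\in\gfc{\Lambda}$ and $G\simeq G'$ in $\Sg{\Lambda}$. As $\iota$ commutes with shifts, it is essentially surjective.

Now let $M,N\in\gfc{\Lambda}$. Choose exact sequences $0\to N_{i+1}\to W_{i}\to N_{i}\to0$ in $\gfc{\Lambda}$, with $N_{0}=N$ and each $W_{i}$ flat cotorsion. Their connecting morphisms $N\to\Sigma N_{1}\to\Sigma^{2}N_{2}\to\cdots$ become invertible in $\Sg{\Lambda}$, so there is a natural map
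\[
H(X):=\varinjlim_{i}\Hom_{\Db{\Lambda}}(X,\Sigma^{i}N_{i})\longrightarrow\Hom_{\Sg{\Lambda}}(X,N).
\]
The functor $H$ is cohomological. It vanishes on shifts of flat modules, as each $N_{i}$ is cotorsion, and hence on $\F{\Lambda}$. The displayed map is therefore surjective, since $H$ inverts the denominator of any fraction $X\leftarrow X'\to N$. It is also injective, since a morphism which becomes zero in $\Sg{\Lambda}$ factors through an object of $\F{\Lambda}$.

It remains to compute $H(M)$. For $W$ flat cotorsion we have $\Ext^{j}_{\Lambda}(M,W)=0$ for all $j>0$: the case $j=1$ follows from \ref{facts}(1), and the others by dimension shifting along a resolution of $M$ like the one chosen for $N$. So in the system
\[
\Hom_{\Lambda}(M,N)\to\Ext^{1}_{\Lambda}(M,N_{1})\to\Ext^{2}_{\Lambda}(M,N_{2})\to\cdots
\]
the first map is surjective and the others are bijective. The kernel of the first consists of the maps which lift to $W_{0}$, and these are the maps which factor through a projective object of $\gfc{\Lambda}$. Thus $H(M)=\Hom_{\stgf{\Lambda}}(M,N)$, and $\iota$ is fully faithful.
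\end{proof}

\begin{chunk}\label{compacts}
We also recall what the compact objects are. This is needed to interpret the last clause of Bird's theorem, but not to construct the equivalence or to show that it extends Kn\"orrer's functor.

Let $\Lambda$ be a complete local Gorenstein ring. Finitely generated modules are Matlis duals, hence cotorsion, and maximal Cohen--Macaulay modules are Gorenstein flat. A map from a finitely generated module to a flat module factors through a free module of finite rank. Consequently $\stcm{\Lambda}$ is a full subcategory of $\stgf{\Lambda}$.

Flat $\Lambda$-modules have finite projective dimension \cite[Theorem 9.1.10]{ej}, so $\Sg{\Lambda}$ is the quotient of $\Db{\Lambda}$ by the bounded complexes of projectives. By \cite[Theorems 3.3 and 4.1]{chen}, the compact objects of this quotient are the summands of maximal Cohen--Macaulay modules. Idempotents split in $\stcm{\Lambda}$ by the Krull--Schmidt theorem. Hence, up to isomorphism, the compact objects of $\stgf{\Lambda}$ are the objects of $\stcm{\Lambda}$.
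\end{chunk}

\section{Periodicity for the big singularity category}\label{periodicity}

Throughout this section $S$ is a regular ring of finite Krull dimension and $f\in S$ is a non-zerodivisor. We put
\[
R=S/(f),\qquad T=S[[u,v]],\qquad A=T/(f+uv).
\]
The ring $T$ is regular of finite Krull dimension, so it has finite global dimension. A power series whose constant term is a non-zerodivisor is itself a non-zerodivisor. This applies to $f+uv$, so $A$, like $R$, is Gorenstein.

\subsection{The two functors}

\begin{chunk}\label{functors}
The elements $u$ and $v$ are non-zerodivisors on $A$. Indeed, if $ux=(f+uv)y$ in $T$, then reduction modulo $u$ shows that $u$ divides $y$, so $x\in(f+uv)$; the case of $v$ is symmetric. The quotients $A/(v)=R[[u]]$ and $A/(u)=R[[v]]$ thus have flat dimension at most one over $A$, and they are flat over $R$. We may therefore define
\[
\Phi=A/(v)\otimes_{R}-\colon\Db{R}\to\Db{A}
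\qquad\text{and}\qquad
\Psi=A/(u)\lten_{A}-\colon\Db{A}\to\Db{R}.
\]
The functor $\Phi$ takes flat $R$-modules to flat $A/(v)$-modules, which have flat dimension at most one over $A$. The functor $\Psi$ takes flat $A$-modules to flat $A/(u)$-modules, which are flat over $R$. So both induce triangulated functors between $\Sg{R}$ and $\Sg{A}$, for which we keep the same names.
\end{chunk}

\subsection{A bimodule with two presentations}

\begin{chunk}\label{bimodules}
Let $C=A[[s,t]]$, and regard it as a $T$-algebra through $g(u,v)\mapsto g(s,t)$. This map sends $f+uv$ to
\[
\delta=f+st=st-uv,
\]
which is a non-zerodivisor on $C$ because its constant term $-uv$ is one on $A$. Put $E=C/(\delta)$.

There are two ring maps $A\to E$, so each $E$-module is an $A$-$A$-bimodule. The \emph{left} action is induced by $T\to C$, so that $u,v$ act as $s,t$. The \emph{right} action comes from the inclusion of the constants $A\subseteq C$. For a bimodule $X$ and $N\in\Db{A}$, we compute $X\lten_{A}N$ as $X\otimes_{A}P$, where $P$ is a projective resolution of $N$. It is a complex of $A$-modules through the left action on $X$.
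\end{chunk}

The first lemma says that $E$ acts as zero on $\Sg{A}$. It is the only step in the proof of Theorem~\ref{main} which needs $S$ to be regular.

\begin{lem}\label{negligible}
For every $N\in\Db{A}$, the complex $E\lten_{A}N$ lies in $\F{A}$.
\end{lem}

\begin{proof}
Let $P$ be a projective resolution of $N$. As $C$ is flat over $A$, the complex $C\otimes_{A}P$ has bounded homology. As $T$ has finite global dimension, there is a $T$-linear quasi-isomorphism $Q\to C\otimes_{A}P$ with $Q$ a bounded complex of projective $T$-modules. The element $f+uv\in T$ acts injectively on the terms of both complexes. Reducing modulo it therefore gives a quasi-isomorphism $A\otimes_{T}Q\to E\otimes_{A}P$, whose source is a bounded complex of projective $A$-modules.
\end{proof}

The second lemma is the row operation. Let $B$ denote the $E$-module $C/(t,u)=R[[s,v]]$.

\begin{lem}\label{rowoperation}
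There is an $E$-module $L$ which fits into two exact sequences of bimodules
\[
0\to E\to L\to B\to0
\qquad\text{and}\qquad
0\to E\to L\to A\to0,
\]
where $A$ has its usual bimodule structure.
\end{lem}

\begin{proof}
Let $\left(\begin{smallmatrix}a&b\\ c&d\end{smallmatrix}\right)$ be a matrix over $C$ with determinant $\delta$, such that $a$ is a non-zerodivisor on $C$ and $b$ is one on $C/(a)$. Its cokernel $L$ is annihilated by $\delta$. Projection to the first coordinate induces a surjection $L\to C/(a,b)$, whose kernel is generated by the class of $(0,1)$. An element $x\in C$ annihilates this class exactly when $ap+bq=0$ and $cp+dq=x$ for some $p,q\in C$. The first equation says that $(p,q)=r(-b,a)$ for some $r\in C$, and the second then reads $x=r\delta$. So there is an exact sequence
\[
0\to E\to L\to C/(a,b)\to0.
\]

We apply this to the matrices
\[
\begin{pmatrix}t&u\\ v&s\end{pmatrix}
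\qquad\text{and}\qquad
\begin{pmatrix}t-v&u-s\\ v&s\end{pmatrix}
=\begin{pmatrix}1&-1\\ 0&1\end{pmatrix}\begin{pmatrix}t&u\\ v&s\end{pmatrix},
\]
which have determinant $\delta$ and isomorphic cokernels. The row $(t,u)$ satisfies the hypothesis, since $u$ is a non-zerodivisor on $A[[s]]$, and it gives the first sequence. For the other row, a linear change of variables in $S[[u,v,s,t]]$ identifies $C$ with the power series ring over $A$ in $t-v$ and $u-s$. So the hypothesis holds again, and $C/(t-v,u-s)=A$. The quotient map substitutes $u,v$ for $s,t$, so both actions of $A$ on it are the usual one.
\end{proof}

These two lemmas give the equivalence.

\begin{thm}\label{main}
The functors $\Phi\colon\Sg{R}\to\Sg{A}$ and $\Psi\colon\Sg{A}\to\Sg{R}$ are mutually quasi-inverse triangulated equivalences.
\end{thm}

\begin{proof}
The sequence $0\to R[[u]]\xrightarrow{u}R[[u]]\to R\to0$ splits over $R$. So for any bounded complex $M$ of $R$-modules, $u$ acts injectively on $\Phi M$ with cokernel $M$. This gives $\Psi\Phi\simeq\Id$.

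Now let $N\in\Db{A}$, with projective resolution $P$. Tensoring the sequences of Lemma~\ref{rowoperation} with $P$ gives natural morphisms
\begin{equation}\label{zigzag}
N\longleftarrow L\lten_{A}N\longrightarrow B\lten_{A}N.
\end{equation}
Each has cone $\Sigma E\lten_{A}N$. By Lemma~\ref{negligible}, all three complexes have bounded homology and both morphisms are invertible in $\Sg{A}$.

On the other hand, $\Phi\Psi N=B_{0}\otimes_{A}P$ for the bimodule $B_{0}=R[[s]]\otimes_{R}R[[v]]$, where we have written $s$ for the variable of $A/(v)$. Multiplication of power series is a map of bimodules $B_{0}\to B=R[[s,v]]$, and it induces a natural morphism
\begin{equation}\label{completion}
\Phi\Psi N\longrightarrow B\lten_{A}N.
\end{equation}
Let $Z\in\Db{A}$ be its cone. The element $s$ acts injectively on $B_{0}$ and on $B$, and $B_{0}\to B$ is an isomorphism modulo $s$. Hence $u$ acts injectively on the terms of $Z$, and $Z/uZ$ is acyclic. In other words, multiplication by $u$ is an automorphism of $Z$ in $\Db{A}$. The functor $B\lten_{A}-$ sends this automorphism to zero, because $u$ acts as zero on the right of $B$. Thus $B\lten_{A}Z=0$, and \eqref{zigzag}, applied to $Z$, shows that $Z$ vanishes in $\Sg{A}$.

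So \eqref{completion} is also invertible in $\Sg{A}$, and together with \eqref{zigzag} it gives an isomorphism $\Phi\Psi N\simeq N$. This is natural for morphisms in $\Db{A}$, and therefore for fractions of them. Hence $\Phi\Psi\simeq\Id$ on $\Sg{A}$.
\end{proof}

\begin{rem}
The same proof works when $u,v,s,t$ are adjoined as polynomial variables. In that case $B_{0}=B$, and the argument ends with \eqref{zigzag}.
\end{rem}

\section{Complete hypersurfaces and Kn\"orrer's functor}\label{comparison}

We keep the notation of Section~\ref{periodicity}, and assume in addition that $S$ is complete local and that $f$ lies in its maximal ideal. Then $R$ and $A$ are complete local Gorenstein rings.

\begin{chunk}
Let us recall the definition of Kn\"orrer's functor, for which see \cite[\S3]{knorrer} or \cite[Chapter 8]{lw}. A \emph{matrix factorisation} of $f$ consists of two $r\times r$ matrices $\varphi,\psi$ over $S$ with $\varphi\psi=\psi\varphi=f\cdot\Id$. A morphism to $(\varphi',\psi')$ is a pair $(\alpha,\beta)$ with $\alpha\varphi=\varphi'\beta$ and $\beta\psi=\psi'\alpha$. By Eisenbud's theorem \cite{eisenbud}, sending $(\varphi,\psi)$ to $M=\msf{Cok}(\varphi)$ identifies the homotopy category of matrix factorisations with $\stcm{R}$.

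The block matrices
\[
\varphi^{\dagger}=\begin{pmatrix}\varphi&-v\\ u&\psi\end{pmatrix}
\qquad\text{and}\qquad
\psi^{\dagger}=\begin{pmatrix}\psi&v\\ -u&\varphi\end{pmatrix}
\]
form a matrix factorisation of $f+uv$ over $T$. \emph{Kn\"orrer's functor} $(-)^{\dagger}\colon\stcm{R}\to\stcm{A}$ takes $M$ to $M^{\dagger}=\msf{Cok}(\varphi^{\dagger})$, and takes the morphism given by $(\alpha,\beta)$ to the map on cokernels induced by $\alpha\oplus\beta$.
\end{chunk}

\begin{lem}\label{agree}
There is an exact sequence of $A$-modules $0\to A^{r}\to M^{\dagger}\to\Phi M\to0$, natural in the matrix factorisation $(\varphi,\psi)$.
\end{lem}

\begin{proof}
Projection of $T^{r}\oplus T^{r}$ to its first summand induces a natural surjection
\[
M^{\dagger}\longrightarrow T^{r}/(\varphi T^{r}+vT^{r})=R[[u]]\otimes_{R}M=\Phi M.
\]
Its kernel is the image of the natural map $A^{r}\to M^{\dagger}$ given by $x\mapsto(0,x)$. Suppose that $x\in T^{r}$ and that $(0,x)$ lies in the image of $\varphi^{\dagger}$. Applying $\psi^{\dagger}$ gives $vx\in(f+uv)T^{r}$. Since $v$ is a non-zerodivisor on $A$, the class of $x$ in $A^{r}$ is zero. So $A^{r}\to M^{\dagger}$ is injective.
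\end{proof}

\begin{thm}\label{extension}
There is a triangulated equivalence $\stgf{R}\to\stgf{A}$ whose restriction to compact objects is isomorphic to Kn\"orrer's functor. In particular, Kn\"orrer's functor is an equivalence.
\end{thm}

\begin{proof}
By Proposition~\ref{model} and Theorem~\ref{main}, the composite
\[
\stgf{R}\xrightarrow{\ \iota\ }\Sg{R}\xrightarrow{\ \Phi\ }\Sg{A}\xrightarrow{\ \iota^{-1}\ }\stgf{A}
\]
is a triangulated equivalence. By Lemma~\ref{agree}, the maps $M^{\dagger}\to\Phi M$ are invertible in $\Sg{A}$, so the restriction of this composite to $\stcm{R}$ is isomorphic to $(-)^{\dagger}$. The isomorphism respects connecting morphisms, since it comes from a natural transformation between exact functors on matrix factorisations. Finally, an equivalence restricts to an equivalence between the subcategories of compact objects, and by \ref{compacts} these are $\stcm{R}$ and $\stcm{A}$.
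\end{proof}

Bird's theorem is a special case.

\begin{cor}\label{birdtheorem}
Let $k$ be an algebraically closed field of characteristic not two, let $S=k[[x_{1},\dots,x_{n+1}]]$, and let $f$ be a non-zero element of the square of the maximal ideal. Put $R=S/(f)$ and $R^{\sharp\sharp}=S[[z_{1},z_{2}]]/(f+z_{1}^{2}+z_{2}^{2})$. Then there is a triangulated equivalence $\stgf{R}\simeq\stgf{R^{\sharp\sharp}}$ whose restriction to compact objects is Kn\"orrer's equivalence.
\end{cor}

\begin{proof}
The substitution $u=z_{1}+\sqrt{-1}\,z_{2}$, $v=z_{1}-\sqrt{-1}\,z_{2}$ identifies $R^{\sharp\sharp}$ with $A$. Apply Theorem~\ref{extension}.
\end{proof}

\begin{rem}
Over a Gorenstein ring $\Lambda$, the category $\stgf{\Lambda}$ is equivalent to the stable category of Gorenstein injective modules \cite{gillespie,hovey}, and hence to Krause's category $\msf{K}_{\mathrm{ac}}(\msf{Inj}(\Lambda))$ of acyclic complexes of injectives \cite[\S7]{krause}. So the corollary may equally be read as an equivalence $\msf{K}_{\mathrm{ac}}(\msf{Inj}(R))\simeq\msf{K}_{\mathrm{ac}}(\msf{Inj}(R^{\sharp\sharp}))$.
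\end{rem}

\end{document}
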